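\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\D}{\Omega}
\newcommand{\Dc}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title[Singular values of Toeplitz operators on Lipschitz domains]{Singular values
of Toeplitz operators on Lipschitz domains in $\mathbb{C}^n$}
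\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\Omega\subset\mathbb{C}^n$ be a bounded Lipschitz domain with boundary distance
$\delta$. If the Lipschitz constant is less than $\tan(\pi/2n)$, in particular if the
boundary is $C^1$, we show that the singular values of the Toeplitz operator
$T_{\delta^a}$ on the weighted Bergman space are comparable to $j^{-a/n}$. The constant
$\tan(\pi/2n)$ is sharp, even among domains biholomorphic to the ball. On an arbitrary
Lipschitz pseudoconvex domain the Schatten class cut-off of $T_{\delta^a}$ is $d/a$,
where $d$ is the growth exponent of a Monge--Amp\`ere capacity. For $n\geq2$ we prove
that $n\leq d<2n-1$ and that neither bound can be improved.
\end{abstract}
\maketitle

Rodriguez and \c{S}ahuto\u{g}lu \cite{RS} proved that, on a bounded pseudoconvex domain
$\D\subset\C^n$ with Lipschitz boundary, a Toeplitz operator with symbol in $C(\Dc)$ is
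compact on the weighted Bergman space precisely when the symbol is zero on $b\D$. Their
theorem is qualitative. It does not relate the rate at which the symbol vanishes to the
rate at which the singular values decay.

On the ball this relation is classical. If $\delta$ is the distance to the boundary, then
$T_{\delta^a}$ belongs to the Schatten class $S_p$ exactly when $p>n/a$, by the work of
Luecking \cite{Luecking} and Zhu \cite{Zhu}. On smooth strongly pseudoconvex domains the
same cut-off comes from the calculus of Boutet de Monvel and Guillemin \cite{BdMG}; see
\cite{EnglisZhang} for its use on Bergman spaces and \cite{CuckovicMcNeal} for the $L^p$
theory of $T_{\delta^a}$. Schatten class criteria have since been found by Khanh and Tien
\cite{KhanhTien} for smooth domains whose Bergman kernel satisfies sharp polydisc
estimates, by Li, Long, and Wang \cite{LiLongWang} for convex domains of finite type, and
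in \cite{BIG1,BIG2} for domains with bounded intrinsic geometry. These criteria rest on a
precise local description of the Bergman kernel. No such description is available in the
generality of \cite{RS}, and this leaves the following problem.

\begin{question}\label{Question}
Let $\D$ be a bounded pseudoconvex domain in $\C^n$ with Lipschitz boundary, and let
$\phi$ vanish to order $a$ on $b\D$. How fast do the singular values of $T_\phi$ decay?
Is the Schatten class cut-off still $n/a$?
\end{question}

We show that the cut-off is $n/a$ below an explicit Lipschitz constant and that it can be
larger above that constant. We also compute it on every Lipschitz pseudoconvex domain.

\section{Main Results}

Throughout, $\D$ is a bounded domain in $\C^n$ with Lipschitz boundary,
$\D_t=\{z\in\D:\delta(z)\geq t\}$, and $r\geq0$. We write $A^2(\D,\delta^r)$ for the space
of holomorphic functions with $\|f\|^2=\int_\D|f|^2\delta^rdV<\infty$, and $K_r$ for its
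reproducing kernel. The Toeplitz operator with symbol $\phi\in L^\infty(\D)$ is
$T_\phi f=P(\phi f)$, where $P$ is the orthogonal projection onto $A^2(\D,\delta^r)$. Its
singular values are $s_1(T_\phi)\geq s_2(T_\phi)\geq\cdots$, and $T_\phi\in S_p$ means
that they are $p$-summable. The notation $A\lesssim B$ means $A\leq CB$ with $C$
independent of the running parameters, and $A\asymp B$ means $A\lesssim B\lesssim A$.

We say that $\D$ has \emph{Lipschitz constant $M$} if near each boundary point, after a
unitary change of coordinates, $\D$ is given by $\im z_n<G(z',\re z_n)$ with $G$ an
$M$-Lipschitz function. Here $z'=(z_1,\ldots,z_{n-1})$. A $C^1$ domain has Lipschitz
constant $M$ for every $M>0$. Our first result does not assume pseudoconvexity.

\begin{theorem}\label{ThmSmall}
Let $\D\subset\C^n$ be a bounded domain with Lipschitz constant $M<\tan(\pi/2n)$, where
any $M$ is allowed if $n=1$. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with
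$\omega(2t)\lesssim\omega(t)$. Then, on $A^2(\D,\delta^r)$,
\[s_j(T_{\omega(\delta)})\asymp\omega(j^{-1/n}),\]
and $s_j(T_\phi)\lesssim\omega(j^{-1/n})$ whenever $|\phi|\leq\omega(\delta)$. Moreover,
for small $t>0$,
\[\int_{\D_t}K_r(z,z)\delta(z)^rdV(z)\asymp t^{-n}.\]
\end{theorem}

Taking $\omega$ to be a power or a modulus of continuity gives the following.

\begin{corollary}
Let $\D$ be as in Theorem \ref{ThmSmall}, for instance any bounded $C^1$ domain.
\begin{itemize}
\item[i.] For $a>0$, we have $T_{\delta^a}\in S_p$ if and only if $p>n/a$.
\item[ii.] If $\phi\in C(\Dc)$ vanishes on $b\D$ and has a concave modulus of continuity
$\omega$, then $s_j(T_\phi)\lesssim\omega(j^{-1/n})$.
\end{itemize}
\end{corollary}

The constant in Theorem \ref{ThmSmall} is the best possible.

\begin{theorem}\label{ThmSharp}
Let $n\geq2$ and $M>\tan(\pi/2n)$. There exist $\kappa>0$ and a bounded domain
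$\D\subset\C^n$ with Lipschitz constant $M$, biholomorphic to the unit ball, such that
$T_\delta$ on $A^2(\D)$ is not in $S_{n+\kappa}$.
\end{theorem}

Thus in $\C^2$ the behavior changes at Lipschitz constant $1$. To describe what happens
above the threshold, put $dd^c=\frac{i}{\pi}\partial\dbar$ and recall the Bedford--Taylor
capacity
\[\Capa(E,\D)=\sup\left\{\int_E(dd^cu)^n: u \text{ is plurisubharmonic on }\D,\
0\leq u\leq1\right\}.\]
We define
\[\cC(t)=\Capa(\D_t,\D),\qquad d(\D)=\limsup_{t\to0}\frac{\log\cC(t)}{\log(1/t)}.\]

\begin{theorem}\label{ThmCap}
Let $\D\subset\C^n$ be a bounded pseudoconvex domain with Lipschitz boundary. Let $a>0$
and $\phi\in L^\infty(\D)$. The following hold on $A^2(\D,\delta^r)$ for every $r\geq0$.
\begin{itemize}
\item[i.] If $|\phi|\lesssim\delta^a$ and $p>d(\D)/a$, then $T_\phi\in S_p$.
\item[ii.] If $\phi\gtrsim\delta^a$ and $p<d(\D)/a$, then $T_\phi\notin S_p$.
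\item[iii.] $\displaystyle\limsup_{t\to0}\frac{1}{\log(1/t)}
\log\int_{\D_t}K_r(z,z)\delta(z)^rdV(z)=d(\D)$.
\end{itemize}
\end{theorem}

Counting balls of radius $t$ along the boundary gives $d(\D)\leq2n-1$. Our last result
says that this bound is never attained, but that no better one holds.

\begin{theorem}\label{ThmRange}
Let $n\geq2$. Every bounded pseudoconvex domain $\D\subset\C^n$ with Lipschitz boundary
satisfies $n\leq d(\D)<2n-1$. For each $\ep>0$ there is such a domain with
$d(\D)>2n-1-\ep$.
\end{theorem}

\begin{example}
A large Lipschitz constant does not force $d(\D)>n$. If $\D$ is convex, the signed
distance $\rho$ is a convex function on $\C^n$ and $\D_t=\{\rho\leq-t\}$. The comparison
principle gives $\cC(t)\leq t^{-n}\int_\D(dd^c\rho)^n\lesssim t^{-n}$, so $d(\D)=n$.
\end{example}

We do not decide the borderline case $M=\tan(\pi/2n)$, nor the endpoint $p=d(\D)/a$ in
Theorem \ref{ThmCap}.

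The proof of Theorem \ref{ThmSmall} compares the singular values of the Euler operator on
polynomials with its eigenvalues, which do not depend on the domain. That such a
comparison is possible for operators with numerical range in a narrow sector is an idea
of Keldysh, Lidskii, and Matsaev; see \cite{GohbergKrein,AgranovichMarkus}. We derive the
inequality we need from a theorem of Hein\"avaara \cite{Heinavaara}. For a fixed compact
set, the connection between capacity and restriction operators was conjectured by
Zakharyuta and proved by Nivoche \cite{Nivoche}; see also \cite{BandtlowNivoche}. Theorem
\ref{ThmCap} needs a version that is uniform as the compact set exhausts the domain.

Section \ref{SecBackground} collects standard facts and proves a lower bound valid on all
Lipschitz domains. The four theorems are then proved in order in Sections
\ref{SecSmall}--\ref{SecRange}.

\section{Background}\label{SecBackground}

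The number $s_j(T)$ is the distance from $T$ to the operators of rank less than $j$, and
\[s_{i+j-1}(S+T)\leq s_i(S)+s_j(T),\qquad s_{i+j-1}(ST)\leq s_i(S)s_j(T).\]
Let $|\phi|\leq\psi$, where $\psi>0$ is bounded, and let $B$ be multiplication by
$\sqrt\psi$ from $A^2(\D,\delta^r)$ to $L^2(\D,\delta^r)$. Then
$T_\phi=B^*(\phi/\psi)B$ and $T_\psi=B^*B$, so
\begin{equation}\label{EqnDominate}
s_{2j-1}(T_\phi)\leq s_j(T_\psi).
\end{equation}
The mean value inequality gives
\begin{equation}\label{EqnMean}
|f(z)|\lesssim\delta(z)^{-n-r/2}\|f\|.
\end{equation}
Let $\chi_t$ be the characteristic function of $\D_t$, and let $\cN(t,\lambda)$ be the
number of eigenvalues of $T_{\chi_t}$ greater than $\lambda$. This is the largest
dimension of a subspace whose nonzero elements satisfy
$\int_{\D_t}|f|^2\delta^rdV>\lambda\|f\|^2$. Taking the trace and using \eqref{EqnMean},
we get
\begin{equation}\label{EqnTrace}
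\lambda\,\cN(t,\lambda)\leq\int_0^1\cN(t,\mu)\,d\mu
=\int_{\D_t}K_r(z,z)\delta(z)^rdV(z)\lesssim t^{-2n}.
\end{equation}

In Sections \ref{SecCap} and \ref{SecRange} we use the elementary properties of capacity
\cite{BedfordTaylor,Klimek} and the following four results.

\begin{itemize}
\item[(A)] If $\D$ is pseudoconvex and Lipschitz, there are $\theta>0$, $C_0\geq1$, and a
smooth plurisubharmonic function $\rho$ on $\D$ with
$\delta^\theta/C_0\leq-\rho\leq C_0\delta^\theta$. This is due to Harrington
\cite{Harrington}; for smoothness see the proof of \cite[Lemma 5]{RS}.
\item[(B)] Let $G$ be bounded and hyperconvex, and let $Z\subset G$ be finite. The
pluricomplex Green function $g$ with logarithmic poles on $Z$ is continuous off $Z$, tends
to $0$ at $bG$, and satisfies $(dd^cg)^n=\sum_{z\in Z}\delta_z$ \cite{Demailly,Lelong}.
Hence $\max(g/s,-1)$ is the relative extremal function of $\{g\leq-s\}$, and
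$\Capa(\{g\leq-s\},G)=|Z|s^{-n}$.
\item[(C)] Let $G$ be bounded and pseudoconvex, $u$ plurisubharmonic on $G$, and
$u(z_0)>-\infty$. There is a holomorphic $h$ with $h(z_0)=1$ and
$\int_G|h|^2e^{-u}dV\leq Ce^{-u(z_0)}$, where $C$ depends only on $n$ and a bound for the
diameter of $G$ \cite{OT}.
\item[(D)] Let $\psi$ be plurisubharmonic on a pseudoconvex domain, and let $\alpha$ be a
$\dbar$-closed $(0,1)$-form with $i\overline\alpha\wedge\alpha\leq H\,i\partial\dbar\psi$.
The minimal solution of $\dbar u=\alpha$ satisfies
$\int|u|^2e^{-\psi}dV\leq\int He^{-\psi}dV$. This is H\"ormander's estimate in the form
given in \cite{Blocki}.
\end{itemize}

\begin{lemma}\label{LemLower}
For every bounded Lipschitz domain there is $\lambda_0>0$ such that
$\cN(t,\lambda_0)\gtrsim t^{-n}$ for small $t$.
\end{lemma}

\begin{proof}
Let $p\in b\D$ maximize $|z|$ on $\Dc$, and put $\ell(z)=\langle z-p,p\rangle$. Then
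$\re\ell(z)\leq-|z-p|^2/2$ on $\Dc$. By the Lipschitz condition there are a unit vector
$v$ and $c,R>0$ such that
\begin{equation}\label{EqnPush}
\delta(z+sv)\geq\delta(z)+cs\qquad\text{for }z\in\D\cap B(p,R),\ 0\leq s\leq R.
\end{equation}
Fix a ball $B_0\Subset\D$ on which $\re\ell\geq-R^2/4$. There is $C_1$ such that every
polynomial $q$ of degree at most $k$, $k\geq1$, satisfies
$|q|\leq C_1^k\|q\|_{L^2(B_0)}$ on $B(0,|p|+1)$. Fix $\Lambda$ with
$C_1e^{-\Lambda R^2/4}\leq e^{-1}$, and consider
\[H_k=\{qe^{\Lambda k\ell}:\deg q\leq k\}\subset A^2(\D,\delta^r).\]
The translation $\tau f(z)=f(z+v/k)$ maps $H_k$ to itself, and all its eigenvalues equal
$\mu=e^{\Lambda\langle v,p\rangle}$. By the choice of $\Lambda$, we have
$|\tau f|\lesssim e^{-k}\|f\|$ on $\D\setminus B(p,R)$. Together with \eqref{EqnPush},
this gives
\[\|\tau f\|^2\leq\int_{\D_{c/k}}|f|^2\delta^rdV+Ce^{-2k}\|f\|^2\]
for $f\in H_k$ and large $k$. So the singular values of $\tau$ are at most $2$. Their
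product is $|\mu|^{\dim H_k}$, so at least half of them are at least $|\mu|^2/2$. The
displayed inequality now yields $\cN(c/k,|\mu|^4/8)\geq\frac12\dim H_k\gtrsim k^n$ for
large $k$.
\end{proof}

\section{Proof of Theorem \ref{ThmSmall}}\label{SecSmall}

Hein\"avaara \cite{Heinavaara} associates to any two Hermitian matrices $H$ and $G$ of the
same size a positive measure $\nu$ on $\R^2$, their tracial joint spectral measure. It
satisfies
\[\tr\widetilde f(xH+yG)=\int f(xa+yb)\,d\nu(a,b)\quad\text{for }x,y\in\R,\qquad
\widetilde f(s)=\int_0^1f(su)\frac{1-u}{u}\,du,\]
whenever $f$ is measurable and $f(s)/s$ is locally integrable. The choice $f(s)=s_+^m$
gives
\begin{equation}\label{EqnHein}
\tr(xH+yG)_+^m=m(m+1)\int(xa+yb)_+^m\,d\nu(a,b).
\end{equation}

\begin{lemma}\label{LemMatrix}
Let $m\geq1$ and $0<\beta<\pi/2m$. Let $T$ be a matrix such that
$\langle Tv,v\rangle\neq0$ and $|\arg\langle Tv,v\rangle|\leq\beta$ for all $v\neq0$, and
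let $\lambda_j$ be its eigenvalues, listed with algebraic multiplicity. Then
\[\sum_js_j(T)^m\leq\frac{1}{(\cos\beta)^m\cos m\beta}\sum_j|\lambda_j|^m.\]
\end{lemma}

\begin{proof}
Write $T=H+iG$ with $H,G$ Hermitian. Then $H>0$ and $\pm G\leq(\tan\beta)H$. Taking
$(x,y)=(-\tan\beta,\pm1)$ in \eqref{EqnHein} shows that $\nu$ is carried by the sector
$|b|\leq a\tan\beta$. Hence, for real $y$ with $|y|<\cot\beta$,
\[\tr(H+yG)^m=m(m+1)\int(a+yb)^m\,d\nu.\]
With principal powers, both sides are holomorphic in the strip $|\re y|<\cot\beta$. On the
left this is because $H+yG$ has positive definite real part. On the right it is because
$\re(a+yb)>0$ and $|a+yb|\lesssim a$ on the sector minus the origin. We put $y=i$ and take
real parts:
\[\sum_j|\lambda_j|^m\geq\re\tr T^m\geq m(m+1)\cos m\beta\int a^md\nu
=\cos m\beta\,\tr H^m.\]
Finally, $T=H^{1/2}(I+iB)H^{1/2}$ with $B$ Hermitian and $\|B\|\leq\tan\beta$. H\"older's
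inequality for Schatten norms gives $\|T\|_{S_m}\leq\|H\|_{S_m}/\cos\beta$.
\end{proof}

Let $\Sigma_\beta$ be the closed sector $\{\zeta\in\C:|\arg\zeta|\leq\pi/2-\beta\}$,
including $0$.

\begin{lemma}\label{LemSemigroup}
Let $0<\beta<\pi/2n$, and let $D\subset\C^n$ be a bounded open set with
$e^{-\zeta}D\subset D$ for all $\zeta\in\Sigma_\beta$. Let $\cP$ be the closure of the
holomorphic polynomials in $L^2(D)$, and define $U_t:\cP\to\cP$ by
$U_tf(z)=e^{-nt}f(e^{-t}z)$. Then for every $k>0$,
\[s_j(U_t)\leq C_k(jt^n)^{-k}\qquad\text{for }0<t\leq1,\ j\geq1.\]
\end{lemma}

\begin{proof}
It suffices to prove this on the invariant subspace $\cP_N$ of polynomials of degree at
most $N$, with constants independent of $N$. Let
$A=n+\sum_iz_i\,\partial/\partial z_i$ act on $\cP_N$. Then
$e^{-\zeta A}f(z)=e^{-n\zeta}f(e^{-\zeta}z)$, so
\[\|e^{-\zeta A}f\|_{L^2(D)}^2=\int_{e^{-\zeta}D}|f|^2dV\leq\|f\|_{L^2(D)}^2
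\qquad\text{for }\zeta\in\Sigma_\beta.\]
This has two consequences. First, Cauchy's estimates give $\|(tA)^le^{-tA}\|\leq C_l$ for
all integers $l\geq0$. Second, differentiation at $\zeta=0$ gives
$\re(\zeta\langle Af,f\rangle)\geq0$ for $\zeta\in\Sigma_\beta$. Therefore the numerical
range of $A$ lies in the sector $|\arg|\leq\beta$, and $T=(I+tA)^{-1}$ satisfies the
hypothesis of Lemma \ref{LemMatrix}.

The monomials $z^\alpha$ are eigenvectors of $T$ with eigenvalues
$(1+t(n+|\alpha|))^{-1}$. Fix $m$ with $n<m<\pi/2\beta$. Lemma \ref{LemMatrix} gives
\[\sum_js_j(T)^m\lesssim\sum_{\alpha\in\mathbb{N}_0^n}(1+t|\alpha|)^{-m}\lesssim t^{-n},\]
so $s_j(T)\lesssim(jt^n)^{-1/m}$. Since $U_t=T^l(I+tA)^le^{-tA}$, we obtain
$s_j(U_t)\lesssim(jt^n)^{-l/m}$ for every $l$. As $\|U_t\|\leq1$, this proves the lemma.
\end{proof}

We next transfer this estimate to $\D$. Let $J_t$ be the restriction operator from
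$A^2(\D,\delta^r)$ to $L^2(\{t\leq\delta<2t\},\delta^r)$.

\begin{lemma}\label{LemShell}
Let $\D$ be as in Theorem \ref{ThmSmall}. For every $k>0$ we have
$s_j(J_t)\leq C_k(jt^n)^{-k}$ for all $t>0$ and $j\geq1$.
\end{lemma}

\begin{proof}
For $t$ bounded away from $0$, we cover the shell by finitely many balls and apply Lemma
\ref{LemSemigroup} to larger concentric balls that are relatively compact in $\D$. So we
may assume that $t$ is small. By compactness of $b\D$, it is then enough to treat the part
of the shell lying in a fixed small neighborhood of a boundary point.

After a rigid motion and a dilation, this point is $p=(0,\ldots,0,i)$, and in $B(p,5)$ the
domain is the subgraph of an $M$-Lipschitz function. Fix $\beta$ with
$\arctan M<\beta<\pi/2n$. For small $\ep>0$ define the open set
\[D=\left\{e^{-\zeta}z+(1-|e^{-\zeta}|)b:\ z\in\D\cap B(p,\ep),\
\zeta\in\Sigma_\beta,\ |b|<\ep\right\}.\]
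It contains $0$, and convexity of the ball gives
\begin{equation}\label{EqnInvariant}
e^{-\zeta}D+(1-|e^{-\zeta}|)B(0,\ep)\subset D\qquad\text{for }\zeta\in\Sigma_\beta.
\end{equation}

We claim that $D\subset\D$. The function $1-e^{-\zeta}$ maps the right half-plane to
itself and preserves the positive axis. By the Schwarz lemma it does not increase the
hyperbolic distance to that axis, so $1-e^{-\zeta}\in\Sigma_\beta$ when
$\zeta\in\Sigma_\beta$. A point of $D$ has the form
\[z-(1-e^{-\zeta})p+E,\qquad z\in\D\cap B(p,\ep),\quad|E|\leq2\ep|1-e^{-\zeta}|.\]
Its displacement from $z$ is either zero or makes an angle at most $\pi/2-\beta+O(\ep)$
with $-p$. For small $\ep$ this angle is less than $\pi/2-\arctan M$, which proves the
claim.

Let $f\in A^2(\D,\delta^r)$, and put $s=t/8$ and $f_1(z)=f(e^{-s}z)$. By
\eqref{EqnInvariant}, $e^{-s}\overline D$ is a compact subset of $D$ on which
$\delta\gtrsim t$. Hence $\|f_1\|_{L^2(D)}^2\lesssim t^{-r}\|f\|^2$.

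Moreover, $f_1\in\cP$, because $D$ is star-shaped. Indeed, for $z$ in a compact subset of
$D$ we can write $f(z)=\frac1{2\pi i}\oint f(\zeta z)(\zeta-1)^{-1}d\zeta$ over a fixed
contour closely surrounding $[0,1]$. By Runge's theorem, $(\zeta-1)^{-1}$ is a uniform
limit on this contour of polynomials in $1/\zeta$. So $f$ is a locally uniform limit of
polynomials on $D$.

If $z\in\D_t\cap B(p,\ep/2)$ and $t$ is small, then $e^{2s}z\in\D\cap B(p,\ep)\subset D$.
It follows that
\[\int_{\{t\leq\delta<2t\}\cap B(p,\ep/2)}|f|^2\delta^rdV
\lesssim t^r\|U_sf_1\|_{L^2(D)}^2.\]
The powers of $t$ cancel, and Lemma \ref{LemSemigroup} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSmall}]
For $t>0$ we have
\[T_{\omega(\delta)}\leq\omega(t)I+\sum_{i\geq0}\omega(2^{i+1}t)J_{2^it}^*J_{2^it},\]
and only finitely many terms are nonzero. Put $N_i=\lfloor2^{-i/2}t^{-n}\rfloor$, so that
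$\sum_iN_i\leq4t^{-n}$. Lemma \ref{LemShell} gives
$s_{N_i+1}(J_{2^it})^2\lesssim2^{-ik}$. By the doubling condition on $\omega$, if $k$ is
large then
\[s_j(T_{\omega(\delta)})\lesssim\omega(t)+\sum_{i\geq0}\omega(2^{i+1}t)2^{-ik}
\lesssim\omega(t)\qquad\text{for }j>4t^{-n}.\]
Taking $t=(5/j)^{1/n}$ gives the upper bound for $T_{\omega(\delta)}$, and
\eqref{EqnDominate} gives the one for $T_\phi$. The lower bound follows from
$T_{\omega(\delta)}\geq\omega(t)T_{\chi_t}$ and Lemma \ref{LemLower}.

The integral of $K_r(z,z)\delta^r$ over $\D_t$ equals $\sum_i\|J_{2^it}\|_{S_2}^2$. It is
$\lesssim t^{-n}$ by Lemma \ref{LemShell}, and it is $\gtrsim t^{-n}$ by
\eqref{EqnTrace} and Lemma \ref{LemLower}.
\end{proof}

\section{Proof of Theorem \ref{ThmSharp}}\label{SecSharp}

Let $\ball$ be the unit ball, $S$ its boundary, and $\sigma$ the normalized measure on
$S$. We need a function with positive real part that grows slowly but has large integral
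means. We build it as a variant of the pluriharmonic Riesz products of Aleksandrov and
Doubtsov; see \cite{Doubtsov}.

\begin{lemma}\label{LemRiesz}
Let $q>1$. There exist $\kappa>0$ and a holomorphic function $f$ on $\ball$ with $f(0)=1$
and $\re f>0$ such that
\[|f(z)|\lesssim(1-|z|)^{-1/4}\qquad\text{and}\qquad
\int_S|f(x\xi)|^qd\sigma(\xi)\gtrsim(1-x)^{-\kappa}\quad\text{for }0\leq x<1.\]
\end{lemma}

\begin{proof}
Put $\varrho(z,\xi)=|1-\langle z,\xi\rangle|$. Recall that $\varrho^{1/2}$ satisfies the
triangle inequality on $\overline\ball$, and that $\varrho$-balls of radius $s\leq1$ in
$S$ have measure comparable to $s^n$ \cite[Section 5.1]{Rudin}. For each $j\geq1$ choose a
maximal set $\{\xi_{jk}\}_k\subset S$ whose points are at $\varrho$-distance at least
$2^{-j}$ from each other. For $\xi\in S$ and $R\geq1$, there are $O(R^n)$ indices $k$ with
$2^j\varrho(\xi,\xi_{jk})\leq R$. Let
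\[b_{jk}(z)=\left(1+2^j(1-\langle z,\xi_{jk}\rangle)\right)^{-n-3}.\]
Starting from $f_0=1$, we define
\[u_j=\re f_j,\qquad f_j=f_{j-1}+W_j,\qquad
W_j=\eta\sum_k\ep_{jk}\,u_{j-1}(\xi_{jk})\,b_{jk}.\]
The small number $\eta>0$ and the unimodular numbers $\ep_{jk}$ will be chosen below. The
constants $C$ and $c$ do not depend on them or on $j$.

We show by induction that
\begin{equation}\label{EqnTempered}
0<u_j(\xi')\leq\left(1+\sqrt{2^j\varrho(\xi,\xi')}\right)u_j(\xi)
\qquad\text{for }\xi,\xi'\in S.
\end{equation}
Assume this for $j-1$. Let $0\leq x\leq1$ and $s=\sqrt{2^j\varrho(\xi,\xi')}$, and write
$R_k=1+2^j\varrho(\xi,\xi_{jk})$. Then
$u_{j-1}(\xi_{jk})\leq CR_k^{1/2}u_{j-1}(\xi)$, and
\[|b_{jk}(x\xi)|\leq C\left(R_k+2^j(1-x)\right)^{-n-3},\qquad
\left|\tfrac{d}{dx}b_{jk}(x\xi)\right|\leq C2^jR_k^{-n-4}.\]
Suppose that $s\leq1$. Then
\[|\langle\xi-\xi',\xi_{jk}\rangle|\leq\varrho(\xi,\xi')+|\xi-\xi'||\xi-\xi_{jk}|
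\leq3\cdot2^{-j}sR_k^{1/2},\]
and $1+2^j\varrho(\cdot,\xi_{jk})$ is comparable to $R_k$ on the segment $[\xi,\xi']$. So
$|b_{jk}(\xi)-b_{jk}(\xi')|\leq CsR_k^{-n-3}$. Summing these three estimates over $k$, we
get
\begin{align}
|W_j(x\xi)|&\leq C\eta\,u_{j-1}(\xi)\left(1+2^j(1-x)\right)^{-2},\label{EqnW1}\\
|W_j(x\xi)-W_j(\xi)|&\leq C\eta\,u_{j-1}(\xi)\,2^j(1-x),\label{EqnW2}\\
|W_j(\xi')-W_j(\xi)|&\leq C\eta\,u_{j-1}(\xi)\,s\qquad\text{if }s\leq1.\nonumber
\end{align}
On $S$ write $u_j=u_{j-1}(1+w_j)$. These bounds give $|w_j|\leq C\eta$ and
$|w_j(\xi)-w_j(\xi')|\leq C\eta\min(1,s)$. Hence, for small $\eta$, we have $u_j>0$ and
\[\frac{u_j(\xi')}{u_j(\xi)}\leq\left(1+\frac{s}{\sqrt2}\right)
\left(1+C\eta\min(1,s)\right)\leq1+s.\]
This proves \eqref{EqnTempered}. We also take $\eta$ so small that
$2^{-1/4}\leq u_j/u_{j-1}\leq2^{1/4}$ on $S$.

To choose the $\ep_{jk}$ at step $j$, let them be independent and uniformly distributed on
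the circle. Then $\mathbb{E}w_j(\xi)=0$. Keeping only the term from a point $\xi_{jk}$
with $\varrho(\xi,\xi_{jk})\leq2^{-j}$, we see that $\mathbb{E}w_j(\xi)^2\geq c\eta^2$.
Since $(1+w)^q\geq1+qw+cw^2$ for $|w|\leq1/2$, some choice of the $\ep_{jk}$ satisfies
\[\int_Su_j^q\,d\sigma\geq(1+c\eta^2)\int_Su_{j-1}^q\,d\sigma.\]

By \eqref{EqnW1} and the bound $u_j\leq2^{j/4}$, the functions $f_j$ converge locally
uniformly on $\ball$ to a function $f$ with $|f(z)|\lesssim(1-|z|)^{-1/4}$ and
$\re f\geq0$. Put $x_j=1-2^{-j}$. We apply \eqref{EqnW2} to $W_i$ for $i\leq j$ and
\eqref{EqnW1} for $i>j$, and obtain
\[|\re f(x_j\xi)-u_j(\xi)|\leq C\eta\,u_j(\xi)\sum_i2^{-3|i-j|/4}\leq\tfrac12u_j(\xi)\]
if $\eta$ is small. Thus $\re f>0$ and
$\int_S(\re f(x_j\xi))^qd\sigma\geq2^{-q}(1+c\eta^2)^j$. Since the means increase with
$x$, the function $(f-i\im f(0))/\re f(0)$ has all the required properties.
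\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Fix $\beta$ with $\pi/2n<\beta<\arctan M$, and put $\alpha=2\beta/\pi$. Let $f$ and
$\kappa$ be given by Lemma \ref{LemRiesz} with $q=n\alpha>1$, and let
$h=(1+f^\alpha)/2$. Then $h(0)=1$, $\re h\geq1/2$, $|\arg h|<\beta$, and
\begin{equation}\label{EqnH}
|h(z)|\lesssim(1-|z|)^{-1/4},\qquad
\int_S|h(x\xi)|^nd\sigma(\xi)\gtrsim(1-x)^{-\kappa}.
\end{equation}
Define
\[g(z)=\int_0^1\frac{h(xz)-1}{x}\,dx,\qquad F(z)=e^{g(z)}z,\qquad\D=F(\ball).\]
By \eqref{EqnH}, $g$ extends continuously to $\overline\ball$.

The map $F$ preserves each complex line through $0$. On the line through $\xi\in S$ it is
given in logarithmic coordinates by $\Phi(w)=w+g(e^w\xi)$, where $\re w\leq0$. We have
$\re\Phi'(w)=\re h(e^w\xi)\geq1/2$, so $|\Phi(w)-\Phi(w')|\geq|w-w'|/2$. Also,
$\Phi(w+2\pi i)=\Phi(w)+2\pi i$. Hence $F$ is injective on $\overline\ball$. It is
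therefore a biholomorphism of $\ball$ onto $\D$ and a homeomorphism of the closures.

For $z\neq0$, decompose a vector as $v=v'+cz$ with $\langle v',z\rangle=0$. The
Schwarz--Pick lemma for functions with positive real part gives
\begin{equation}\label{EqnPick}
|dh_z(v')|\lesssim\frac{|h(z)||v'|}{(1-|z|)^{1/2}},\qquad
|dh_z(z)|\lesssim\frac{|h(z)|}{1-|z|}.
\end{equation}
Thus the integrand in $dg_z(v')=\int_0^1dh_{xz}(v')\,dx$ is $O((1-x)^{-3/4}|v'|)$. By
dominated convergence, the linear form
\[\lambda_z(v)=e^{-g(z)}\left(c-dg_z(v')\right)\]
extends continuously to $z\in\overline\ball\setminus\{0\}$. It is nonzero, since
$\lambda_z(F(z))=1$. Using $dg_z(z)=h(z)-1$, we compute
\begin{equation}\label{EqnInverse}
(dF_z)^{-1}v=e^{-g(z)}v'+\frac{\lambda_z(v)}{h(z)}\,z.
\end{equation}

We now check the Lipschitz condition. Let $R=|F^{-1}|^2$ on $\D$. By \eqref{EqnInverse},
\[dR_{F(z)}(v)=2|z|^2\re\left(\lambda_z(v)/h(z)\right).\]
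Fix $\xi\in S$, and let $e$ be the unit vector such that $\lambda_\xi$ is a positive
multiple of $\langle\cdot,e\rangle$. As $z\to\xi$, the gradient of $R$ at $F(z)$ makes an
angle at most $|\arg h(z)|+o(1)\leq\beta+o(1)$ with $e$. So, in a small ball $B$ about
$F(\xi)$, the function $R$ decreases in every direction of the open cone $\Gamma$ with
axis $-e$ and half-angle $\pi/2-\arctan M$. Since $R<1$ in $\D$ and $R\to1$ at $b\D$, it
follows that $(w+\Gamma)\cap B\subset\D$ for all $w\in\D\cap B$. Hence near $F(\xi)$ the
domain is the subgraph of an $M$-Lipschitz function.

Next let $\psi(z)=(1-|z|^2)|h(z)|$. By \eqref{EqnPick} and \eqref{EqnInverse}, the
gradient of $\psi\circ F^{-1}$ at $F(z)$ is $O(1+(1-|z|)^{1/2}|h(z)|)$, which is bounded.
Also $\psi\circ F^{-1}\to0$ at $b\D$. Therefore $\psi\lesssim\delta\circ F$.

The operator $T_\delta$ on $A^2(\D)$ is unitarily equivalent to $T_{\delta\circ F}$ on
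$A^2(\ball)$. Suppose that it belongs to $S_{n+\kappa}$. Then so does $T_\psi$, and the
Berezin transform $\widetilde\psi$ lies in $L^{n+\kappa}(\ball,(1-|z|)^{-n-1}dV)$; see
\cite{Zhu}. By \eqref{EqnPick}, $\psi$ is comparable to $\psi(z)$ on the unit Bergman ball
about $z$, so $\widetilde\psi\gtrsim\psi$. But $|h|\geq1/2$ and \eqref{EqnH} give
\[\int_\ball\frac{\psi^{n+\kappa}\,dV}{(1-|z|)^{n+1}}
\gtrsim\int_{1/2}^1(1-x)^{\kappa-1}\int_S|h(x\xi)|^nd\sigma(\xi)\,dx=\infty.\]
This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{ThmCap}}\label{SecCap}

In this section $\D$ is pseudoconvex, and $\rho$, $\theta$, $C_0$ are as in (A). We will
use Fekete points twice. If $W$ is an $N$-dimensional space of continuous functions on a
compact set $E$, there are $z_1,\ldots,z_N\in E$ and $\ell_1,\ldots,\ell_N\in W$ with
\begin{equation}\label{EqnFekete}
\ell_i(z_i)=1,\qquad\ell_i(z_j)=0\ \text{ for }j\neq i,\qquad\max_E|\ell_i|=1.
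\end{equation}
To find them, maximize $|\det(f_i(z_j))|$ for a basis $\{f_i\}$ of $W$ and apply Cramer's
rule.

\begin{lemma}\label{LemUpper}
For small $t>0$ and all $0<\lambda<1$,
\[\cN(t,\lambda)\lesssim\left(\log\frac1{t\lambda}\right)^n\cC(t/2).\]
\end{lemma}

\begin{proof}
Let $N=\cN(t,\lambda)\geq1$, and let $W$ be the span of the corresponding eigenfunctions
of $T_{\chi_t}$. Choose $z_i$ and $\ell_i$ as in \eqref{EqnFekete} with $E=\D_t$. Then
$\|\ell_i\|^2\leq\lambda^{-1}\int_{\D_t}|\ell_i|^2\delta^rdV\lesssim\lambda^{-1}$.
Consider the holomorphic map
\[\Psi(z)=\Big(1-\sum_i\ell_i(z),\ (z-z_1)\ell_1(z),\ \ldots,\ (z-z_N)\ell_N(z)\Big).\]
It vanishes exactly at $z_1,\ldots,z_N$. If $\delta(z)\leq t/2$, then $|z-z_i|\geq t/2$
for all $i$, and hence
\[1\leq\Big|1-\sum_i\ell_i(z)\Big|+\sum_i|\ell_i(z)|\leq\frac2t\sqrt{N+1}\,|\Psi(z)|.\]
So the plurisubharmonic function $v=1+\log(2t^{-1}\sqrt{N+1}\,|\Psi|)$ is at least $1$ on
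$\{\delta\leq t/2\}$.

Fix $c\in(0,1/4)$ with $C_0^2(4c)^\theta\leq1/2$. By \eqref{EqnMean} and
\eqref{EqnTrace}, we have $v\leq B$ on $\D_{ct}$, where $B=C\log(1/t\lambda)$. The
function $w=1+C_0(t/2)^{-\theta}\rho$ is plurisubharmonic and less than $1$. It satisfies
$w\leq0$ on $\D_{t/2}$ and $w\geq1/2$ on $\{\delta\leq2ct\}$. Therefore
\[u=\begin{cases}\max(v,\,2Bw,\,0)&\text{on }\{\delta>ct\},\\
2Bw&\text{on }\{\delta\leq ct\}\end{cases}\]
is plurisubharmonic on $\D$, satisfies $0\leq u\leq2B$, and equals $v$ near
$\{\delta=t/2\}$. At each $z_i$ the function $v$ has an isolated singularity with Lelong
number at least $1$, so $(dd^cv)^n$ has mass at least $1$ there. By Stokes' theorem,
\[N\leq\int_{\{\delta>t/2\}}(dd^cv)^n=\int_{\{\delta>t/2\}}(dd^cu)^n
\leq(2B)^n\cC(t/2).\qedhere\]
\end{proof}

For the converse we need an approximation result whose constants do not depend on the
depth. Let $G_s=\{\rho<-s\}$ and $H_s=A^2(G_s,\delta^r)$.

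\begin{lemma}\label{LemRunge}
For each $\eta>0$ there is $C_\eta$ with the following property. For every $s>0$ there is
a linear map $L_s:H_s\to A^2(\D,\delta^r)$ such that $\|L_s\|\leq C_\eta$ and
$\|L_sf-f\|_{H_{3s}}\leq\eta\|f\|_{H_s}$.
\end{lemma}

\begin{proof}
Let $\gamma=\rho/s$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-3]$ and to
$0$ on $[-2,\infty)$. For $\Lambda>0$, the weight $\psi=\Lambda e^\gamma-r\log\delta$ is
plurisubharmonic, with
$i\partial\dbar\psi\geq\Lambda e^\gamma\,i\partial\gamma\wedge\dbar\gamma$. By (D), the
minimal solution of $\dbar u=f\chi'(\gamma)\dbar\gamma$ on $\D$ satisfies
\[\int_\D|u|^2\exp(-\Lambda e^\gamma)\,\delta^rdV
\leq\frac C\Lambda\exp(-\Lambda e^{-3})\|f\|_{H_s}^2,\]
where $C$ depends only on $\chi$. Since $\gamma<-3$ on $G_{3s}$ and $\gamma<0$ on $\D$, we
get
\[\int_{G_{3s}}|u|^2\delta^rdV\leq\frac C\Lambda\|f\|_{H_s}^2,\qquad
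\int_\D|u|^2\delta^rdV\leq\frac{Ce^\Lambda}{\Lambda}\|f\|_{H_s}^2.\]
Take $\Lambda=C/\eta^2$ and $L_sf=\chi(\gamma)f-u$.
\end{proof}

\begin{lemma}\label{LemConverse}
For each $0<\ep<1$ there is $\lambda>0$ such that, for small $t$,
\[\cC(t)\lesssim\cN(t^{1+\ep},\lambda)\log(1/t).\]
\end{lemma}

\begin{proof}
Put $s_0=C_0t^{\theta(1+\ep)}$, and let $J$ be the largest integer with
$3^Js_0\leq(t/2)^\theta/C_0$. For small $t$ we have $J\asymp\log(1/t)$, with constants
depending on $\ep$. Moreover,
\[\{\delta>t/2\}\subset G_{3^Js_0}\subset G_{s_0}\subset\D_{t^{1+\ep}}.\]
Choose $\eta$, independent of $t$, so small that $(2\eta)^J\leq t^{5n+r/2+3}$ for all
small $t$. Let $\lambda=(\eta/C_\eta)^2$ and $N=\cN(t^{1+\ep},\lambda)$.

Let $s\geq s_0$. The restriction $A^2(\D,\delta^r)\to H_{3s}$ is within $\sqrt\lambda$ of
an operator of rank at most $N$. By Lemma \ref{LemRunge}, the restriction
$H_s\to H_{3s}$ is then within $2\eta$ of such an operator. We compose $J$ of these
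restrictions and apply the mean value inequality. For small $t$ this gives a linear map
$Q:H_{s_0}\to C(\D_t)$ of rank at most $JN$ with
\[\max_{\D_t}|h-Qh|\leq t^{4n+2}\|h\|_{H_{s_0}}\qquad\text{for }h\in H_{s_0}.\]
Let $Z\subset\D_t$ be a set of Fekete points for the range of $Q$. Then $|Z|\leq JN$, and
\eqref{EqnTrace} gives $|Z|+1\leq t^{-4n-1}$ for small $t$. If $h$ vanishes on $Z$, then
\eqref{EqnFekete} yields
\begin{equation}\label{EqnTiny}
\max_{\D_t}|h|\leq(|Z|+1)\,t^{4n+2}\|h\|_{H_{s_0}}\leq t\,\|h\|_{H_{s_0}}.
\end{equation}

Each component of $G_{s_0}$ is hyperconvex. Let $g$ be the Green function of $G_{s_0}$
with poles on $Z$, taken to be $0$ on components that miss $Z$. Given
$z_0\in\D_t\setminus Z$, apply (C) with $u=2ng$. The resulting function $h$ vanishes on
$Z$, because $e^{-2ng}$ is not integrable near any point of $Z$. It also satisfies
$h(z_0)=1$ and $\|h\|_{H_{s_0}}\lesssim e^{-ng(z_0)}$. So \eqref{EqnTiny} gives
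$e^{ng(z_0)}\lesssim t$. Hence $g\leq-1$ on $\D_t$ when $t$ is small, and (B) gives
\[\cC(t)\leq\Capa(\D_t,G_{s_0})\leq|Z|\leq JN.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCap}]
Write $d=d(\D)$. This number is finite by Lemma \ref{LemConverse} and \eqref{EqnTrace}.
Let $0<\ep<1$.

To prove i., note that $T_{\delta^a}\leq t^aI+CT_{\chi_t}$. Hence
$s_j(T_{\delta^a})\lesssim t^a$ for $j>\cN(t,t^a)$. By Lemma \ref{LemUpper},
$\cN(t,t^a)\lesssim t^{-d-\ep}$. So $s_j(T_{\delta^a})\lesssim j^{-a/(d+\ep)}$, and i.\
follows from \eqref{EqnDominate}.

To prove ii., suppose that $T_\phi\in S_p$. Since $T_\phi\geq ct^aT_{\chi_t}$, we have
$\cN(t,\lambda)\lesssim t^{-ap}$ for each fixed $\lambda$. Lemma \ref{LemConverse} gives
$d\leq(1+\ep)ap$, and letting $\ep\to0$ we get $p\geq d/a$.

Finally, by \eqref{EqnTrace} and Lemma \ref{LemUpper}, the integral in iii.\ is
$\lesssim\cC(t/2)\log^n(1/t)$. By \eqref{EqnTrace} and Lemma \ref{LemConverse}, the same
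integral over $\D_{t^{1+\ep}}$ is $\gtrsim\cC(t)/\log(1/t)$. These two bounds imply iii.
\end{proof}

\section{Proof of Theorem \ref{ThmRange}}\label{SecRange}

We write $z_n=x+iy$ and $X=(z',x)\in\C^{n-1}\times\R$.

\begin{proof}[Proof that $n\leq d(\D)<2n-1$]
The lower bound follows from Lemmas \ref{LemLower} and \ref{LemUpper}.

For the upper bound, let $g$ be the pluricomplex Green function of $\D$ with a fixed pole.
By the maximum principle, $\D_t$ and $\{\delta=t\}$ have the same relative extremal
function, and so the same capacity. For $\Lambda\geq1$ put
\[E=\{\delta=t\}\cap\{g>-t/\Lambda\}.\]
We claim that there is $\kappa>0$, depending only on $\D$, such that for small $t$ the set
$E$ is covered by $O(\Lambda^{-\kappa}t^{1-2n})$ balls $B(z,t/2)$ with $\delta(z)=t$.

It is enough to prove this in a coordinate box. So assume that $\D$ is given by
$y<G(z',x)$ for $|z'|<3R$, $|x|<3R$, $|y|<2R'$, where $G$ is $M$-Lipschitz and $|G|<R'/2$,
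and consider the points of $E$ with $|z'|<R$, $|x|<R$, $|y|<R'$. Cover $\{|z'|<R\}$ by
$O(t^{2-2n})$ balls of radius $t/4M$. For one of these, with center $z_0'$, let
\[D=\{x+iy:|x|<2R,\ -R'<y<G(z_0',x)-t/4\}.\]
These plane domains have uniformly bounded Lipschitz character, and they all contain a
fixed closed disc $\Delta$. Let $\mathcal G$ and $\mu$ be the Green function and the
harmonic measure of $D$ with pole at the center of $\Delta$. For $z'$ in the ball about
$z_0'$, we have $\{z'\}\times D\subset\D$. The function $-g(z',\cdot)$ is positive and
superharmonic on $D$, and it is bounded below on $\Delta$ by a fixed positive constant.
Hence $-g(z',\cdot)\gtrsim\mathcal G$ on $D\setminus\Delta$.

Cover $[-R,R]$ by $O(1/t)$ nonoverlapping intervals $I$ of length $t$, and let
$\widehat I$ be the arc of the upper boundary of $D$ over $I$. If $\delta(z)=t$ and
$x\in I$, then $x+iy$ lies below $\widehat I$ at a vertical distance between $t/2$ and
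$Ct$. We use two standard facts about plane Lipschitz domains
\cite{Dahlberg,JerisonKenig}. First, $\mathcal G\asymp\mu(\widehat I)$ at such points.
Second, $\mu$ and arc length are $A_\infty$-equivalent, so for some $\kappa>0$ each Borel
set $Y\subset bD$ has length $\lesssim\mu(Y)^\kappa$.

If $E$ has a point with $z'$ in our ball and $x\in I$, then
$\mu(\widehat I)\lesssim t/\Lambda$. The union of these arcs has harmonic measure
$O(1/\Lambda)$, so there are $O(\Lambda^{-\kappa}/t)$ of them. For each such $I$, the
corresponding part of $E$ has diameter $O(t)$. This proves the claim.

Each ball in the covering has capacity at most
$\Capa(\overline{B(z,t/2)},B(z,t))=(\log2)^{-n}$. By (B) and subadditivity,
\[\cC(t)\lesssim\Lambda^nt^{-n}+\Lambda^{-\kappa}t^{1-2n}.\]
The choice $\Lambda=t^{-(n-1)/(n+\kappa)}$ gives
$d(\D)\leq n+\frac{n(n-1)}{n+\kappa}<2n-1$.
\end{proof}

\begin{proof}[Proof that $d(\D)$ can be arbitrarily close to $2n-1$]
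Call a function $G(X)$ \emph{admissible} if it is locally Lipschitz and $\{y<G(X)\}$ is
pseudoconvex. This is a local property. It is preserved by taking minima, by translations,
and by the rescaling $G\mapsto\vartheta G(\cdot/\vartheta)$. The concave function
$G_0(X)=-|X|^2$ is admissible. We will cut Levi-flat grooves into its graph, place small
copies of $G_0$ between the grooves, and iterate.

Let $\lambda_0=0$, and let $\lambda_{2k-1}=z_k$ and $\lambda_{2k}=iz_k$ for
$1\leq k\leq n-1$. The $2n-1$ real linear forms $\ell_m(X)=x-\re\lambda_m(z')$ are
linearly independent, and $|\ell_m(X)|\leq\sqrt2|X|$. Fix a $1$-periodic Lipschitz
function $\Pi:\R\to[-3,1]$ with $\Pi=1$ on $[-1/4,1/4]$ and $\Pi(1/2)=-3$. For small
$\vartheta>0$ put
\[H_m(X)=\im\lambda_m(z')+\Pi\left(\frac{\ell_m(X)}{20\vartheta}\right),\qquad
G=\min(G_0,H_0,\ldots,H_{2n-2}).\]
The set $\{y<H_m(X)\}$ is the preimage of a plane domain under $z_n-\lambda_m(z')$, so it
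is pseudoconvex. Thus $G$ is admissible. Since $H_m\geq-|X|-3$, we have $G=G_0$ for
$|X|\geq5/2$.

Consider the points $X_i$ at which every $\ell_m$ takes a value in $20\vartheta\mathbb Z$,
and the disjoint cells
\[Q_i=\{X:|\ell_m(X-X_i)|<10\vartheta\text{ for all }m\}.\]
These have diameter $O(\vartheta)$. Let $Q_0,\ldots,Q_N$ be the cells whose closures lie
in $\{|X|<1\}$. Then $N\geq c\,\vartheta^{1-2n}$, with $c$ depending only on $n$. On
$bQ_i$ some $H_m$ is at most $-2$, so $G\leq-2$ there. On the ball
$B_i=\{|X-X_i|<3\vartheta\}\subset Q_i$ every $H_m$ is nonnegative, so $G\geq-1$ there.
The admissible function
\[q_i(X)=-1+\vartheta\,G_0\left(\frac{X-X_i}{\vartheta}\right)\]
takes values in $(-2,-1]$ on $\overline{Q_i}$ when $\vartheta$ is small. Define
$G_1=\min(G,q_i)$ on $Q_i$ for $0\leq i\leq N$, and $G_1=G$ elsewhere. Then $G_1=G$ near
each $bQ_i$, so $G_1$ is admissible. Also $G_1=q_i$ on $B_i$.

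We now iterate inside $B_1,\ldots,B_N$ and leave $B_0$ unchanged. That is, we define
\[G_{j+1}(X)=-1+\vartheta\,G_j\left(\frac{X-X_i}{\vartheta}\right)
\quad\text{on }B_i,\ 1\leq i\leq N,\]
and $G_{j+1}=G_1$ elsewhere. Since $G_j=G_0$ for $|X|\geq5/2$, we have $G_{j+1}=G_1$ near
each $bB_i$. By induction, the functions $G_j$ are admissible and decrease with $j$. On
$\{|X|\leq3\}$ they are at least $-9$ and have a common Lipschitz constant. Moreover,
$|G_{j+1}-G_j|\lesssim\vartheta^j$. Their limit $G_\infty$ is admissible, because its
subgraph is the interior of the intersection of their subgraphs. Hence
\[\D=\{-10<y<G_\infty(X)\}\]
is a bounded pseudoconvex domain with Lipschitz boundary.

It remains to estimate the capacity. On the cap $V=\{-1<y<-|X|^2\}$ we have
$|z|^2\leq2|y|$. So the plurisubharmonic function
\[u=\max\left(y+\tfrac14|z|^2+\tfrac14,\ 0\right)\]
is at most $1/4$ on $V$ and vanishes where $y\leq-1/2$. It is strictly plurisubharmonic
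near a small closed ball $B\subset V$ centered at $(0,\ldots,0,-i/8)$.

Over the $N^j$ copies of $B_0$ in generation $j$, the domain $\D$ contains $N^j$ disjoint
translates of $\vartheta^{j+1}V$. The curved part of the boundary of each lies in $b\D$.
Transplant $u$ to each of these caps and extend it by zero. The result is plurisubharmonic
on $\D$ and takes values in $[0,1]$. The copies of $B$ lie in $\D_{c\vartheta^{j+1}}$, and
each carries the same positive Monge--Amp\`ere mass, since this mass is invariant under
dilations. Therefore $\cC(c\vartheta^{j+1})\gtrsim N^j$, and
\[d(\D)\geq\frac{\log N}{\log(1/\vartheta)}\geq2n-1-\frac{C}{\log(1/\vartheta)},\]
where $C$ depends only on $n$. Taking $\vartheta$ small completes the proof.
\end{proof}

\end{document}
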